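\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One Eigenvalue at a Time: Gradient Flow Beats\\ the Nuclear Norm in Gaussian Matrix Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

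\begin{document}
\maketitle

\begin{abstract}
When gradient flow on a factorization $UU^\top$ recovers a low-rank matrix from random measurements, is it simply minimizing the nuclear norm? Known counterexamples to the nuclear norm conjecture of Gunasekar et al.\ use specially constructed measurements, while known recovery theorems for Gaussian measurements apply where the nuclear norm succeeds too. We show that the answer is \emph{no}. For a $d\times d$ positive semidefinite matrix of rank $r$ whose nonzero eigenvalues are sufficiently separated, fully overparameterized gradient flow with vanishing initialization achieves exact recovery from $rd-r(r-1)/2+O(d)$ Gaussian measurements. This is the number of degrees of freedom plus a term that does not grow with the rank. Nuclear norm minimization needs about $3rd$ measurements when $r=o(d)$. Between these two sample sizes the conjecture therefore fails with probability tending to one, and the implicit bias is strictly better than the convex penalty. The proof follows the flow past all $r$ saddle points using Schur complements and exterior powers, together with a general position lemma for Gaussian operators.
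\end{abstract}

\section{Introduction}

Let $X\in\R^{d\times d}$ be an unknown positive semidefinite matrix of rank $r$, observed through
\begin{equation}\label{eq:model}
y=\cA(X)=\big(\ip{A_1}{X},\dots,\ip{A_m}{X}\big),
\end{equation}
where $m$ may be far smaller than $d^2$. A basic model for overparameterized learning fits $UU^\top$ to these data, with a square factor $U$ and no penalty, by running gradient flow on
\begin{equation}\label{eq:loss}
F(U)=\frac1{4m}\|\cA(UU^\top)-y\|^2,\qquad U\in\R^{d\times d}.
\end{equation}
Many matrices may fit the data exactly, and then the dynamics decides which one is returned. \citet{GWBNS} conjectured that, as the initialization shrinks to zero, the flow returns a solution of
\begin{equation}\label{eq:nuc}
\min\ \|W\|_*\quad\text{subject to}\quad W\succeq0,\ \ \cA(W)=y,
\end{equation}
where $\|\cdot\|_*$ is the nuclear norm. They proved this for commuting $A_i$ and supported it with experiments on Gaussian measurements.

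The conjecture is false for general measurements: \citet{LLL} gave a $4\times4$ counterexample, and \citet{RC} gave related examples in matrix completion. These constructions do not say what happens on random instances. For Gaussian measurements, \citet{LMZ}, \citet{SS} and \citet{Jin} proved recovery from small initialization once $m$ exceeds $r^2d$ times factors that grow with the condition number. At such sample sizes \eqref{eq:nuc} also recovers $X$, so the two methods cannot be told apart. Experiments by \citet{ACHL} suggest that factorized gradient descent is the better method when data are scarce, and \citet{MBB} study recovery thresholds in a related model by dynamical mean-field theory. To our knowledge, it has remained unproved that gradient flow can recover a matrix from Gaussian measurements that are too few for the nuclear norm.

This paper proves that it can, and by the largest possible margin. A matrix of rank $r$ has
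\[
D_r=rd-\frac{r(r-1)}2
\]
degrees of freedom. We show that $D_r+Cd$ measurements suffice for the flow, with $C$ an absolute constant, provided that consecutive nonzero eigenvalues of $X$ have a sufficiently small ratio. In contrast, \eqref{eq:nuc} fails below $(3-o(1))rd$ measurements when $r=o(d)$, whatever the eigenvalues are.

The bound is also of interest as a sample complexity. Linear dependence on the rank is known for factorized methods that are given $r$ and a spectral initialization: \citet{SZ} need $O(rd\kappa^2)$ measurements for gradient descent, where $\kappa$ is the condition number, and \citet{LH} obtain the order $rd$ for a preconditioned variant. Our flow is given neither, and the leading constant is one.

The mechanism is easy to describe. At any time, the components of $X$ that have not been learned act as noise for one another. If the eigenvalues are far apart, only the largest of them matters, so the next step is a rank-one problem and needs only $O(d)$ measurements. The components already learned adjust almost instantly on the time scale of this step. Their only effect is to use up as many measurements as they have degrees of freedom. Widely separated magnitudes play a similar role in the decoding of superposition codes \citep{JB} and along the Lasso path \citep{WYS}, and learning a spectrum in stages is a standard device in matrix completion \citep{HW}.

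The difficulty lies in the order of limits. The spectrum is fixed while the initialization scale $\alpha$ tends to zero, so the flow waits near each of $r$ saddle points for a time of order $\log(1/\alpha)$. During each wait, noise amplifies the unused directions of $U$ by a power of $1/\alpha$. Bounding these powers separately leads back to $m\gtrsim r^2d$. One must show instead that the largest unused direction always turns toward the next eigenvector of $X$. In the greedy low-rank picture of \citet{LLL}, such an alignment is proved at the first saddle and assumed at the later ones; see also \citet{Jacot}. We prove it at every saddle by tracking the whole ordered family of unused directions.

The scope of the result should be kept in mind. The required eigenvalue ratio depends on the dimensions and is not quantified, and we make no claim about well-conditioned matrices. Like the conjecture, our theorem concerns continuous time and the limit $\alpha\to0$.

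\subsection{Organization}
Section~\ref{sec:main} states the recovery theorem. Section~\ref{sec:nuc} compares it with the nuclear norm and disproves the conjecture for Gaussian measurements. Section~\ref{sec:proofs} proves the theorem, with two computational lemmas verified in the appendix. Section~\ref{sec:disc} lists open questions.

\section{Recovery at the Counting Limit}\label{sec:main}

For a Euclidean space $E$, let $\Sym(E)$ be the space of symmetric operators on $E$ with the trace inner product. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm. The following \emph{working hypotheses} are in force throughout.

\smallskip\noindent\textit{Measurements.} The matrices $A_1,\dots,A_m$ are independent standard Gaussian vectors in $\Sym(\R^d)$. That is, their entries have variance $1$ on the diagonal and $1/2$ off it. We write $\cM=\cA^*\cA/m$.

\smallskip\noindent\textit{Signal.} We have $X=\sum_{j=1}^r\sigma_jv_jv_j^\top$, where $1\le r<d$, the orthonormal vectors $v_1,\dots,v_r$ are fixed, and $\sigma_1\ge\dots\ge\sigma_r>0$.

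\smallskip\noindent\textit{Dynamics.} Under the gradient flow $\dot U=-\nabla F(U)$, the matrix $W=UU^\top$ satisfies
\begin{equation}\label{eq:flow}
\dot W=RW+WR,\qquad R=\cM(X-W).
\end{equation}
We start from $W(0)=\alpha W_0$, where $W_0$ is positive definite and $\alpha>0$. Solutions exist for all $t\ge0$ because $\|U(t)-U(0)\|^2\le tF(U(0))$. The rank of $W$ is constant in time because $\dot U=RU$. We write $W_\infty(\alpha W_0)$ for $\lim_{t\to\infty}W(t)$ when this limit exists.

\begin{definition}
For $0<\eta\le1/2$, the spectrum of $X$ is \emph{$\eta$-separated} if $\sigma_{j+1}\le\eta\sigma_j$ for all $1\le j<r$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds whenever
\[
m\ge D_r+C_0d.
\]
With probability at least $1-e^{-d}$, there exists $\eta>0$, depending only on $\cA$ and $v_1,\dots,v_r$, such that for every $\eta$-separated spectrum and every $W_0\succ0$:
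\begin{enumerate}
\item[(a)] for all sufficiently small $\alpha$, the limit $W_\infty(\alpha W_0)$ exists and fits the data exactly;
\item[(b)] $\displaystyle\lim_{\alpha\to0}W_\infty(\alpha W_0)=X$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:eta}
The conclusion becomes weaker as $\eta$ decreases. We may therefore take $\eta=\eta(d,r,m)$ to be deterministic, at the cost of lowering the probability to $1-2e^{-d}$. With this choice $X$ is fixed before the measurements are drawn.
\end{remark}

The sample size cannot be improved by more than $C_0d$. If $m<D_r$, then $\cA$ almost surely maps the tangent space of the rank-$r$ matrices at $X$ onto $\R^m$. By the implicit function theorem, a continuum of rank-$r$ positive semidefinite matrices near $X$ then fits the data. For $r\le d/2$, the sample size $D_r+C_0d$ is $(1+O(1/r))D_r$.

\section{The Failure of the Nuclear Norm}\label{sec:nuc}

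Whether \eqref{eq:nuc} succeeds depends on the range of $X$ and not on its eigenvalues, so separation does not help it. Its phase transition is well understood \citep{DGM,ALMT}. We record the half that we need, with a short proof to cover the present normalization and all ranks.

\begin{proposition}\label{prop:nuc}
Let $d\to\infty$, and assume one of the following:
\begin{enumerate}
\item[(a)] $r=o(d)$ and $m\le(3-\epsilon)rd$ for a fixed $\epsilon>0$;
\item[(b)] $r\le d/2$ and $m\le D_r+c_0rd$, where $c_0>0$ is a small absolute constant.
\end{enumerate}
Then, with probability tending to one, $X$ is not a solution of \eqref{eq:nuc} for any choice of $\sigma_1,\dots,\sigma_r$.
\end{proposition}

The conjecture of \citet{GWBNS} states that if $W_0\succ0$ and $\lim_{\alpha\to0}W_\infty(\alpha W_0)$ exists and fits the data, then this limit solves \eqref{eq:nuc}. Theorem~\ref{thm:main}, Remark~\ref{rem:eta} and Proposition~\ref{prop:nuc} give the following.

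\begin{corollary}\label{cor:main}
Let $d\to\infty$ and let $X$ have an $\eta(d,r,m)$-separated spectrum. Assume either that
\[
r\to\infty,\qquad r=o(d),\qquad (1+\epsilon)rd\le m\le(3-\epsilon)rd
\]
for a fixed $\epsilon>0$, or that $r\le d/2$ and $D_r+C_0d\le m\le D_r+c_0rd$. Then, with probability tending to one,
\[
\lim_{\alpha\to0}W_\infty(\alpha W_0)=X\quad\text{for every }W_0\succ0,
\]
while some positive semidefinite matrix of strictly smaller nuclear norm fits the data. In particular, the conjecture fails for Gaussian measurements with probability tending to one.
\end{corollary}

The second range of $m$ is nonempty once $r$ exceeds an absolute constant. It covers both fixed ranks and ranks proportional to $d$. In both ranges $X$ is not the only positive semidefinite matrix that fits the data, so its recovery is due to the dynamics and not to the constraint $W\succeq0$.

\subsection{Proof of Proposition~\ref{prop:nuc}}
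Removing measurements enlarges the feasible set, so we may take $m$ as large as the hypothesis allows, and assume $m\ge D_r$. Let $P$ be the projection onto the range of $X$, and let $E=\ker X$, of dimension $n=d-r$. Let $T'$ be the space of traceless symmetric matrices whose compression to $E$ is zero. It has dimension $D_r-1$, and its orthogonal complement is $\Sym(E)\oplus\R P$. Let $\Pi$ be the projection onto $\cA(T')^\perp$, which almost surely has dimension $M=m-D_r+1$. Given the restriction of $\cA$ to $T'$, the map $\Pi\cA$ is standard Gaussian on $\Sym(E)\oplus\R P$. Denote its coordinates by $(B_i,h_i)_{i\le M}$, where $B_i\in\Sym(E)$ and $h_i$ is the component along $P/\sqrt r$.

Consider the convex cone
\[
\mathcal C=\{Q-\tau P/r:\ Q\succ0\text{ on }E,\ \tau>\tr Q\}.
\]
Suppose that $\Pi\cA$ vanishes somewhere on $\mathcal C$. Adding an element of $T'$, we obtain $H\in\ker\cA$ with $\tr H<0$ and with positive definite compression to $E$. For small $t>0$ the matrix $X+tH$ is then feasible and has smaller trace than $X$, as required.

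Otherwise, separation gives a unit vector $z\in\R^M$ with $\ip{z}{\Pi\cA(H)}\le0$ for all $H\in\mathcal C$. Writing $B_z=\sum_iz_iB_i$ and letting $\tau\downarrow\tr Q$, we get
\begin{equation}\label{eq:dual}
\lambda_{\max}(B_z)\le\|h\|/\sqrt r.
\end{equation}
To rule this out we use the inequality of \citet{Gordon}: for a compact set $\mathcal Q$ of unit vectors in $\Sym(E)$,
\[
\E\min_{\|z\|=1}\max_{Q\in\mathcal Q}\ip{B_z}{Q}\ge\E\max_{Q\in\mathcal Q}\ip{B_1}{Q}-\sqrt M.
\]
Take $\mathcal Q$ to be the rank-$k$ projections divided by $\sqrt k$, and let $a_k$ be the expected average of the $k$ largest eigenvalues of $B_1$. The min-max above and $\|h\|$ are $1$-Lipschitz functions of standard Gaussian vectors. Hence, with probability tending to one,
\[
\min_{\|z\|=1}\lambda_{\max}(B_z)\ge a_k-\frac{\sqrt M+d^{1/4}}{\sqrt k},\qquad \|h\|\le\sqrt M+d^{1/4}.
\]
So \eqref{eq:dual} is impossible if $a_k>(\sqrt M+d^{1/4})(r^{-1/2}+k^{-1/2})$.

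In case (a), take $k=\lceil\sqrt{rd}\,\rceil$. The semicircle law gives $a_k\ge(1-o(1))\sqrt{2d}$, while $M\le(2-\epsilon+o(1))rd$ and $k/r\to\infty$. In case (b), take $k=\lceil n/2\rceil\ge r/2$. Then $a_k$ is at least a constant times $\sqrt d$, while $M\le c_0rd+1$. The required inequality holds for large $d$ in both cases. \qed

\section{Proofs for Recovery at the Counting Limit}\label{sec:proofs}

We begin with the quantities that the proof tracks. For $0\le j\le r$, put
\[
X_j=\sum_{i\le j}\sigma_iv_iv_i^\top,\qquad E_j=\{v_1,\dots,v_j\}^\perp,\qquad N_j=\Sym(E_j)\subset\Sym(\R^d),\qquad T_j=N_j^\perp.
\]
The space $T_j$ has dimension $D_j=jd-j(j-1)/2$. If $\cM$ is positive definite on $T_j$, write it in blocks with respect to $T_j\oplus N_j$ and define an operator on $N_j$ by
\begin{equation}\label{eq:L}
\cL_j=\cM_{NN}-\cM_{NT}\cM_{TT}^{-1}\cM_{TN},\qquad\cL_0=\cM.
\end{equation}
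This is the sensing operator that remains after the directions in $T_j$ have been fitted by least squares.

Similarly, write matrices in blocks with respect to $E_j^\perp\oplus E_j$, and set
\[
S_j=W_{22}-W_{21}W_{11}^{-1}W_{12},\qquad K_j=R_{22}-W_{21}W_{11}^{-1}R_{12},
\]
with $S_0=W$ and $K_0=R$. For $W\succ0$, the matrix $Y=W^{-1}$ satisfies $\dot Y=-YR-RY$, $Y_{22}=S_j^{-1}$ and $Y_{21}=-Y_{22}W_{21}W_{11}^{-1}$. These identities give the exact equation
\begin{equation}\label{eq:S}
\dot S_j=K_jS_j+S_jK_j^\top.
\end{equation}
Also, $S_{j+1}$ is the Schur complement of $S_j$ with respect to $v_{j+1}$.

The matrix $S_j$ is the unused part of $W$. It is tiny, but its shape matters, and we record that shape through exterior powers. Let $E$ have dimension $n\ge2$. For $S\succ0$ on $E$, define
\[
s=\tr S,\qquad\Omega_\ell(S)=\frac{\wedge^\ell S}{\tr\wedge^\ell S},\qquad\Omega(S)=(\Omega_1,\dots,\Omega_{n-1}).
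\]
An ordered orthonormal basis $x_1,\dots,x_n$ of $E$ determines a \emph{flag} $\Phi=(\omega_\ell\omega_\ell^\top)_{\ell<n}$, where $\omega_\ell=x_1\wedge\dots\wedge x_\ell$. The \emph{overlap} of a tuple $\Omega$ with a flag $\Phi$ is
\[
\ov(\Omega,\Phi)=\min_{\ell<n}\tr(\Omega_\ell\Phi_\ell).
\]
Let $K^{[\ell]}$ be the operator on $\wedge^\ell E$ that applies $K$ to each factor in turn and sums the results. If $\dot S=KS+SK^\top$, then
\begin{equation}\label{eq:ext}
\dot s=2s\tr(K\Omega_1),\qquad
\dot\Omega_\ell=K^{[\ell]}\Omega_\ell+\Omega_\ell (K^{[\ell]})^\top-2\tr(K^{[\ell]}\Omega_\ell)\,\Omega_\ell.
\end{equation}
These equations remain smooth at $s=0$, which is the reason for using them.

\begin{definition}
Let $\cL$ be a self-adjoint operator on $\Sym(E)$ and $v\in E$ a unit vector. The pair $(\cL,v)$ is \emph{regular} if $\cL(vv^\top)$ has simple eigenvalues and some positive multiple $\cL'$ of $\cL$ satisfies
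\begin{equation}\label{eq:rip}
\big|\ip{Z}{\cL'Z}-\|Z\|^2\big|\le\tfrac1{20}\|Z\|^2\quad\text{whenever }\operatorname{rank}Z\le3.
\end{equation}
Its \emph{entry flag} $\Phi^-$ is the flag of the eigenvectors of $\cL(vv^\top)$, in order of decreasing eigenvalue. Its \emph{limit system} is \eqref{eq:ext} with $K=\cL(vv^\top-s\Omega_1)$, regarded as an autonomous equation for $s\in\R$ and symmetric matrices $\Omega_\ell$ of trace one.
\end{definition}

The proof rests on four lemmas. The first describes how the limit system learns a single eigenvector.

\begin{lemma}\label{lem:orbit}
Let $(\cL,v)$ be regular. The largest eigenvalue of $\cL(vv^\top)$ is positive, and $(0,\Phi^-)$ is a hyperbolic equilibrium of the limit system with a one-dimensional unstable manifold. The branch of this manifold with $s>0$ satisfies $s<3$ at all times. It converges to $(1,\Phi^+)$, where $\Phi^+$ is the flag of an orthonormal basis $v,x_2,\dots,x_n$.
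\end{lemma}

We call $\Phi^+$ the \emph{exit flag}. The vectors $x_2,\dots,x_n$ determine a flag in $v^\perp$, which we call the \emph{flag left behind}. The second lemma says that perturbed solutions follow the same route, however long they wait at the start.

\begin{lemma}\label{lem:pass}
Let $(\cL,v)$ be regular and let $\kappa,\rho\in(0,1)$. There exist $\varepsilon,\beta>0$ with the following property. Let $S(t)\succ0$ solve $\dot S=KS+SK^\top$ for $t\ge0$, with $K(t)$ continuous, and let $t_*\le\infty$ be the first time at which $\tr S=3$. Suppose that
\[
\tr S(0)\le\varepsilon,\qquad\ov\big(\Omega(S(0)),\Phi^-\big)\ge\kappa,\qquad
\|K-\cL(vv^\top-S)\|\le\varepsilon+\chi(t)\ \text{ on }[0,t_*),
\]
where $\chi\ge0$ and $\int\chi\le\varepsilon$. Then at some time $t_1\in[1,t_*)$,
\[
\|S-vv^\top\|\le\rho,\qquad\|\Omega(S)-\Phi^+\|\le\rho,\qquad\tr\wedge^2S\le(\tr S(0))^\beta.
\]
\end{lemma}

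The third lemma shows that the learned directions act as a least squares fit. Its constants do not depend on the spectrum.

\begin{lemma}\label{lem:fast}
Let $1\le j\le r$, and let $\cM$ be positive definite on $T_j$. There are constants $c\in(0,1/2)$ and $C$, depending only on $\cM$ and $v_1,\dots,v_j$, with the following property. Suppose that $\|X-X_j\|\le b\le c\sigma_j$, and that $W\succeq0$ solves \eqref{eq:flow} with $\|W(0)-X\|\le c\sigma_j$. Put
\[
\varphi(t)=\|W(0)-X\|\,e^{-c\sigma_jt}+b^2/\sigma_j.
\]
Then, as long as $\tr S_j\le b$, the block $W_{11}$ stays invertible and
\[
\|K_j-\cL_j(X-X_j-S_j)\|\le C\varphi(t),\qquad
\|W-X\|\le C\big(\varphi(t)+\|X-X_j-S_j\|\big).
\]
\end{lemma}

The last lemma is the only place where randomness enters.

\begin{lemma}\label{lem:generic}
If $m\ge D_r+C_0d$, then the following hold with probability at least $1-e^{-d}$:
\begin{enumerate}
\item[(a)] $\cM$ is positive definite on $T_r$, and hence on every $T_j$;
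\item[(b)] for $0\le j<r$, the pair $(\cL_j,v_{j+1})$ is regular;
\item[(c)] for $1\le j<r$, the flag $\Psi_j$ left behind by $(\cL_{j-1},v_j)$ has positive overlap with the entry flag $\Phi^-_j$ of $(\cL_j,v_{j+1})$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Lemma~\ref{lem:generic}. Constants denoted by $c$ and $C$ depend only on $\cA$ and $v_1,\dots,v_r$. Let $\Phi_0^-$ be the entry flag of $(\cL_0,v_1)$. Set $\kappa_0=1/2$, and $\kappa_j=\frac12\ov(\Psi_j,\Phi_j^-)>0$ for $1\le j<r$. Equation \eqref{eq:flow} is unchanged when $(X,W,t)$ is replaced by $(X/\sigma,W/\sigma,\sigma t)$, so we may normalize any one eigenvalue to be $1$.

Fix the spectrum and $W_0$. We say that the flow \emph{reaches stage $j$} with tolerance $\rho_j$ if, for all small $\alpha$, there is a time $t_j(\alpha)$ at which
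\begin{enumerate}
\item[(i)] $\|W-X\|\le\rho_j\sigma_j$ (required only if $j\ge1$);
\item[(ii)] $\ov(\Omega(S_j),\Phi_j^-)\ge\kappa_j$ (required only if $j<r$);
\item[(iii)] $\tr S_j$ takes a value that tends to $0$ as $\alpha\to0$.
\end{enumerate}

\emph{Step 1: the flow reaches stage $0$.} Normalize $\sigma_1=1$ and put $H=\cM X$. Since $\|H-\cM(v_1v_1^\top)\|\le C\eta$, for small $\eta$ the matrix $H$ has simple eigenvalues, and its flag has overlap at least $3/4$ with $\Phi_0^-$. For fixed $t$ we have $W(t)/\alpha\to e^{tH}W_0e^{tH}$ as $\alpha\to0$. Because $\wedge^\ell W_0\succ0$, the tuple $\Omega(e^{tH}W_0e^{tH})$ converges to the flag of $H$ as $t\to\infty$. A large fixed $t$ therefore gives (ii) and (iii). The required bound on $\eta$ does not depend on $W_0$.

\emph{Step 2: from stage $j$ to stage $j+1$.} Let $0\le j<r$ and $\rho_{j+1}>0$. We claim that there are $\rho_j,\eta_j>0$, independent of the spectrum and of $W_0$, such that for $\eta\le\eta_j$, reaching stage $j$ with tolerance $\rho_j$ implies reaching stage $j+1$ with tolerance $\rho_{j+1}$.

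Normalize $\sigma_{j+1}=1$, restart time at $t_j(\alpha)$, and write $v=v_{j+1}$. Then $\|X-X_j-vv^\top\|\le2\eta$. If $j\ge1$, we have $\sigma_j\ge1/\eta$, and Lemma~\ref{lem:fast} applies with $b=3$ when $\rho_j$ and $\eta$ are small. As long as $\tr S_j\le3$, it gives
\begin{align}
\|K_j-\cL_j(vv^\top-S_j)\|&\le C\eta+C\rho_j\sigma_je^{-c\sigma_jt},\label{eq:pert}\\
\|W-X\|&\le C\big(\eta+\|S_j-vv^\top\|\big)\quad\text{for }t\ge1.\label{eq:err}
\end{align}
In \eqref{eq:err} we used $\sigma_je^{-c\sigma_j}\le C/\sigma_j\le C\eta$. For $j=0$, both bounds are immediate, with the exponential term omitted.

Let $\rho>0$ be small, as specified below, and take $\varepsilon,\beta$ from Lemma~\ref{lem:pass} for the pair $(\cL_j,v)$ and the parameters $\kappa_j,\rho$. The exponential term in \eqref{eq:pert} has integral at most $C\rho_j$. Choose $\rho_j$ and $\eta_j\le\rho$ so small that $C\rho_j,C\eta_j\le\varepsilon$. By \eqref{eq:S}, (ii) and (iii), Lemma~\ref{lem:pass} applies to $S_j$ for all small $\alpha$. We check the three conditions for stage $j+1$ at the time $t_1$ that it provides.

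By \eqref{eq:err}, $\|W-X\|\le C\rho$, which gives (i) for small $\rho$. For the other two conditions we use the formula for the minors of a Schur complement:
\begin{equation}\label{eq:minors}
\ip{\omega}{(\wedge^{\ell-1}S_{j+1})\,\omega'}=\frac{\ip{v\wedge\omega}{(\wedge^\ell S_j)(v\wedge\omega')}}{\ip{v}{S_jv}},\qquad\omega,\omega'\in\wedge^{\ell-1}E_{j+1}.
\end{equation}
Suppose that $j+1<r$. The tuple $\Omega(S_j)$ is within $\rho$ of the exit flag, whose first vector is $v$. So \eqref{eq:minors} shows that $\Omega(S_{j+1})$ is within $C\rho$ of $\Psi_{j+1}$, and this gives (ii) for small $\rho$. Finally, take $\ell=2$ in \eqref{eq:minors}. For $\rho\le1/2$,
\[
\tr S_{j+1}(t_1)\le2\tr\wedge^2S_j(t_1)\le2(\tr S_j(0))^\beta,
\]
which gives (iii). This proves the claim.

Now let $\rho_r$ be the constant $c$ of Lemma~\ref{lem:fast} for $j=r$. Apply the claim for $j=r-1,\dots,0$ to define the other tolerances, and let $\eta$ be the minimum of the $\eta_j$, the bound from Step 1, and $1/2$. For every $\eta$-separated spectrum and every $W_0\succ0$, the flow then reaches stage $r$.

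\emph{Step 3: convergence.} Let $W_*$ be any limit point of $W(t_r(\alpha))$ as $\alpha\to0$. Then $\|W_*-X\|\le c\sigma_r$, and the Schur complement $S_r$ of $W_*$ vanishes. Thus $W_*$ has rank $r$, and $S_r$ remains zero along the solution started from $W_*$. Lemma~\ref{lem:fast} with $j=r$ and $b=0$ shows that this solution converges to $X$. By continuous dependence on initial data,
\begin{equation}\label{eq:visit}
\inf_{t\ge0}\|W(t)-X\|\longrightarrow0\quad\text{as }\alpha\to0.
\end{equation}

It remains to show that the flow cannot drift away afterwards. We use the standard length argument based on the inequality of \citet{Loj}: since $F$ is a polynomial with $F(X^{1/2})=0$, there are $\theta\in(0,1)$, $C'$ and a ball around $X^{1/2}$ on which $F^\theta\le C'\|\nabla F\|$. While $U$ is in this ball and $F(U)>0$,
\[
-\frac{d}{dt}F(U)^{1-\theta}\ge\frac{1-\theta}{C'}\,\|\dot U\|.
\]
A trajectory that starts close enough to $X^{1/2}$ therefore has length at most $C'F(U(0))^{1-\theta}/(1-\theta)$, never leaves the ball, and converges to a zero of $F$. Equation \eqref{eq:flow} involves only $W$, so we may restart from $U=W(t)^{1/2}$ at a time given by \eqref{eq:visit}. Both (a) and (b) follow.
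\end{proof}

\subsection{Passage past one saddle}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
Let $H=\cL(vv^\top)$ have eigenvalues $\lambda_1>\dots>\lambda_n$, with smallest gap $\gamma$. Write $\Phi^-_\ell=\omega_\ell\omega_\ell^\top$. Then $\omega_\ell$ is the top eigenvector of $H^{[\ell]}$, with spectral gap at least $\gamma$. By Lemma~\ref{lem:orbit} and the unstable manifold theorem \citep[Section 9.2]{Teschl}, there is a neighborhood $\mathcal U$ of $(0,\Phi^-)$ such that every solution of the limit system that stays in $\mathcal U$ for all $t\le0$ lies on the unstable manifold.

Let $s_0\in(0,1)$ be small, let $\varepsilon<s_0$, and let $\tau$ be the first time at which $s=s_0$. Constants $C$ below depend only on $\cL,v,\kappa$. Up to time $\tau$,
\begin{equation}\label{eq:KH}
\|K-H\|\le Cs_0+\chi.
\end{equation}

\emph{The wait.} Write $\wedge^\ell S=ZZ^\top$ with $\dot Z=K^{[\ell]}Z$, and put
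\[
z_\ell=\frac{\|(I-\omega_\ell\omega_\ell^\top)Z\|}{\|\omega_\ell^\top Z\|}.
\]
Then $\tr(\Omega_\ell\Phi_\ell^-)=1/(1+z_\ell^2)$. Hence $z_\ell(0)\le\kappa^{-1/2}$ and $\|\Omega_\ell-\Phi_\ell^-\|\le\sqrt2\,z_\ell$. Differentiating the numerator and denominator gives, for the upper right derivative,
\[
\dot z_\ell\le-\gamma z_\ell+n\|K-H\|(1+z_\ell)^2.
\]
As long as $z_\ell\le2\kappa^{-1/2}$, this inequality, \eqref{eq:KH} and $\int\chi\le s_0$ imply
\begin{equation}\label{eq:cone}
z_\ell(t)\le\kappa^{-1/2}e^{-\gamma t}+Cs_0.
\end{equation}
For small $s_0$ the right side is below $2\kappa^{-1/2}$, so \eqref{eq:cone} holds up to time $\tau$.

Next, put $p=\tr\wedge^2S$. We have
\[
|\dot s/s-2\lambda_1|\le C(z_1+\|K-H\|),\qquad\dot p/p\le2(\lambda_1+\lambda_2)+C\|K-H\|.
\]
By \eqref{eq:KH} and \eqref{eq:cone}, the error terms have integral at most $C(1+s_0t)$ over $[0,t]$. Also $p(0)\le s(0)^2$. For small $s_0$ and $t\le\tau$, we conclude that
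\[
\lambda_1t-C\le\log\frac{s(t)}{s(0)}\le3\lambda_1t+C,\qquad\log\frac{p(t)}{s(t)^2}\le-\gamma t+C.
\]
Fix $s_0$ so that all of this holds and so that $\mathcal U$ contains every point with $0\le s\le s_0$ and $\|\Omega_\ell-\Phi^-_\ell\|\le\sqrt2\,Cs_0$ for all $\ell$, with $C$ as in \eqref{eq:cone}. Then $\tau$ is finite, and with $\beta=\gamma/(6\lambda_1)$,
\begin{equation}\label{eq:wait}
\tau\ge\frac{\log(1/s(0))}{3\lambda_1}-C',\qquad p(\tau)\le C's(0)^{2\beta},
\end{equation}
where $C'$ may depend on $s_0$.

\emph{The escape.} Suppose that the lemma fails for this $\beta$ along a sequence of solutions with $\varepsilon=\varepsilon_k\to0$. By \eqref{eq:wait}, $\tau_k\to\infty$. Shift time so that $\tau_k$ becomes $0$, and pass to a subsequence along which $(s,\Omega)$ converges at time $0$. While $s\le3$, the shifted trajectories lie in a compact set and solve the limit system up to an error whose integral over any bounded interval tends to zero. By Gronwall's inequality, they converge locally uniformly to a solution of the limit system, for all negative times and for as long as this solution has $s<3$.

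By \eqref{eq:cone}, the limiting solution stays in $\mathcal U$ for all $t\le0$. It has $s(0)=s_0>0$, so it is the branch described in Lemma~\ref{lem:orbit}. Thus it always has $s<3$, and there is a time $T\ge1$ at which $\|s\Omega_1-vv^\top\|<\rho$ and $\|\Omega-\Phi^+\|<\rho$. For large $k$, the first two conclusions of the lemma therefore hold at $t_1=\tau_k+T<t_*$. Over $[\tau_k,t_1]$ the quantity $p$ grows by a bounded factor, so \eqref{eq:wait} gives the third conclusion for large $k$. This is a contradiction.
\end{proof}

\subsection{General position}

The flag left behind by one stage depends on $\cA$ in a complicated way, and we cannot treat it as independent of $\cL_j$. We therefore prove a statement that holds for all flags at once.

\begin{lemma}\label{lem:alg}
Let $M\ge n\ge2$. For Lebesgue-almost every $B=(B_1,\dots,B_M)\in\Sym(\R^n)^M$, the following holds for every $1\le\ell<n$ and every nonzero $f\in\wedge^\ell\R^n$. For almost every unit vector $v$, the matrix
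\[
H(v)=\sum_{i=1}^M(v^\top B_iv)\,B_i
\]
has simple eigenvalues, and $f$ is not orthogonal to the wedge product of its top $\ell$ eigenvectors.
\end{lemma}

\begin{proof}
Fix $\ell$, put $N=\binom n\ell$, and consider the polynomial
\[
q(B,f,v)=\det\big[f,\ Gf,\ \dots,\ G^{N-1}f\big],\qquad G=H(v)^{[\ell]}.
\]
It is homogeneous in $f$ and in $v$. For real $B$ and $v$, the matrix $G$ is symmetric. Its eigenvectors are the wedge products of $\ell$ eigenvectors of $H(v)$, and its eigenvalues are the corresponding sums. By Vandermonde's formula, $q\ne0$ exactly when these sums are distinct and $f$ has a nonzero component along every such wedge product. In that case we call $f$ \emph{cyclic}. Distinct sums force the eigenvalues of $H(v)$ to be simple. It thus suffices to show that, for almost every $B$, there is no $f\ne0$ with $q(B,f,\cdot)\equiv0$.

Allow $B$ and $f$ to be complex. The condition $q(B,f,\cdot)\equiv0$ is a system of polynomial equations that is homogeneous in $f$. Projection along a projective space maps closed algebraic sets to closed algebraic sets \citep[Theorem 3.12]{Harris}. Hence the set of $B$ that admit such an $f\ne0$ is algebraic. The real points of a proper algebraic set have measure zero, so it is enough to exhibit one $B$ outside this set.

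Let $J$ be the adjacency matrix of the path on $n$ vertices. Take $B_i=e_ie_i^\top$ for $i<n$, $B_n=J$, and $B_i=0$ for $i>n$. Then
\[
H(v)=\diag(v_1^2,\dots,v_{n-1}^2,0)+(v^\top Jv)J,
\]
where $v_i$ denotes, in this proof only, a coordinate of $v$. The map $v\mapsto(v_1^2,\dots,v_{n-1}^2,v^\top Jv)$ has Jacobian $2^nv_1\cdots v_{n-2}v_{n-1}^2$, so its image contains an open set. Suppose that $q(B,f,\cdot)\equiv0$ for some complex $f\ne0$. The determinant then vanishes on the whole linear span of $B_1,\dots,B_n$. Adding a multiple of the identity does not affect cyclicity, so $f$ is not cyclic for $(\diag(a)+J)^{[\ell]}$ for any $a\in\R^n$.

However, $\diag(a)+J$ is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple for every $a$. Its ordered eigenvalues $\lambda_i(a)$, and the projections onto its eigenvectors $x_i(a)$, are therefore real analytic on $\R^n$. For distinct $\ell$-subsets $I$ and $I'$, consider the analytic functions
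\[
\big|\ip{f}{\wedge_{i\in I}\,x_i(a)}\big|^2\qquad\text{and}\qquad\sum_{i\in I}\lambda_i(a)-\sum_{i\in I'}\lambda_i(a).
\]
Let $a=ta^0$ with $t\to\infty$, where $a^0$ has distinct subset sums. The second function is eventually nonzero. The eigenvectors approach the coordinate vectors, in an order that we can prescribe through $a^0$. So the first function can be made to converge to the squared modulus of any coordinate of $f$, and one of these is nonzero. Thus none of these finitely many analytic functions vanishes identically. For almost every $a$ they are all nonzero, and then $f$ is cyclic. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
By rotation invariance, the probability in question does not depend on $v_1,\dots,v_r$. We may therefore draw this frame uniformly at random, independently of $\cA$. Part (a) holds almost surely because $m\ge D_r$.

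Fix $j<r$, and condition on $v_1,\dots,v_j$ and on the restriction of $\cA$ to $T_j$. Let $\Pi$ be the projection onto $\cA(T_j)^\perp$, which has dimension $M=m-D_j\ge C_0d$. By \eqref{eq:L}, $\ip{Z}{\cL_jZ}=\|\Pi\cA(Z)\|^2/m$ for $Z\in N_j$. The restriction of $\cA$ to $N_j$ is independent of $\Pi$. Consequently,
\[
\cL_j(Z)=\frac1m\sum_{i=1}^M\ip{B_i}{Z}B_i,
\]
where the $B_i$ are independent standard Gaussian vectors in $\Sym(E_j)$.

We now use the restricted isometry property of Gaussian operators (\citealp{CP}; see \citealp[Section 2]{SZ} for this symmetric form). It states that if $M\ge C\delta^{-2}(kd+\log(2/\xi))$, then with probability at least $1-\xi$ the quantity $M^{-1}\sum_i\ip{B_i}{Z}^2$ lies between $(1-\delta)\|Z\|^2$ and $(1+\delta)\|Z\|^2$ for all $Z$ of rank at most $k$. Take $k=3$, $\delta=1/20$ and $\xi=e^{-2d}$. If $C_0$ is large enough, then $(m/M)\cL_j$ satisfies \eqref{eq:rip} for all $j<r$ with probability at least $1-re^{-2d}\ge1-e^{-d}$.

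Moreover, $\cL_j$ almost surely has the property in Lemma~\ref{lem:alg}. Condition now on all of $\cA$ and on $v_1,\dots,v_j$. This determines $\cL_j$. For $j\ge1$, it also determines whether $(\cL_{j-1},v_j)$ is regular and, if so, the flag $\Psi_j$. The vector $v_{j+1}$ is still uniform on the unit sphere of $E_j$. Lemma~\ref{lem:alg} shows that $\cL_j(v_{j+1}v_{j+1}^\top)$ almost surely has simple eigenvalues. Applied to the wedge products that define $\Psi_j$, it also shows that $\ov(\Psi_j,\Phi_j^-)>0$ almost surely. This proves (b) and (c).
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that, on Gaussian instances with a separated spectrum, the implicit bias of gradient flow differs from the nuclear norm and attains the smallest possible sample size up to $O(d)$. Existing guarantees for unpreconditioned gradient methods deteriorate with the condition number. Our result shows that a large condition number can instead be an advantage, at least when running time is not counted.

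Several questions remain. The first is to quantify the separation. Our $\eta$ depends on overlaps that we only know to be positive, and it is natural to ask whether a ratio independent of $d$ suffices. The second is to determine the threshold for equal eigenvalues, and in particular whether it also lies below $3rd$. Third, it would be useful to know how small $\alpha$ must be, and to extend the result to discrete time and noisy data. Finally, the proof uses the Gaussian model only through Lemma~\ref{lem:generic}. It therefore applies to any measurement operator that satisfies the three conclusions of that lemma. Matrix completion and rank-one measurements violate \eqref{eq:rip}, and would need a substitute for Lemma~\ref{lem:orbit}.

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma~\ref{lem:orbit}}

After rescaling time, we may assume that $\cL$ itself satisfies \eqref{eq:rip}. Put $\delta=1/20$. By polarization, $|\ip{xx^\top}{\cL\Delta-\Delta}|\le\delta\|\Delta\|$ for every unit vector $x$ and every $\Delta$ of rank at most two. That is,
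\begin{equation}\label{eq:op}
\|\cL\Delta-\Delta\|_{\mathrm{op}}\le\delta\|\Delta\|.
\end{equation}
Take $\Delta=vv^\top$. The top eigenvalue of $H=\cL(vv^\top)$ then satisfies $\lambda_1\ge1-\delta>0$. The top eigenvector makes an angle with $\pm v$ whose sine is at most $\delta/(1-\delta)$.

\emph{The equilibrium.} The linearization of the limit system at $(0,\Phi^-)$ is block triangular, and its $s$-equation is $\dot s=2\lambda_1s$. Let $\mu_1>\mu_2\ge\cdots$ be the eigenvalues of $H^{[\ell]}$. In the corresponding eigenbasis, the entries $(a,b)\ne(1,1)$ of $\Omega_\ell$ serve as coordinates, and they contribute the eigenvalues $\mu_a+\mu_b-2\mu_1<0$. So the equilibrium is hyperbolic with a single unstable direction, along which $s\ne0$.

Under \eqref{eq:ext}, a flag is carried to the flag of the image of its basis under the linear flow $\dot x=Kx$. Hence $\R\times\{\text{flags}\}$ is an invariant submanifold. The restricted system also has the unstable eigenvalue $2\lambda_1$, so this submanifold contains the unstable manifold.

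\emph{The branch $s>0$.} Along this branch $s\Omega_1=uu^\top$, where
\[
\dot u=(\cL\Delta)u,\qquad\Delta=vv^\top-uu^\top.
\]
This is the gradient flow of $f(u)=\frac14\ip{\Delta}{\cL\Delta}$. Since $u\to0$ as $t\to-\infty$, we have $f(u)<f(0)$ at all times. Therefore $\|\Delta\|^2\le(1+\delta)/(1-\delta)$, so $\|\Delta\|<1.06$. As $|1-s|\le\|\Delta\|$, it follows that $s<3$.

Write $u=av+w$ with $w\perp v$, choosing the sign of $u$ so that $a>0$ for very negative times. For those times, $\xi=\|w\|/a$ is less than $1/4$. Let $G=\cL\Delta-\Delta$, so that $\|G\|_{\mathrm{op}}\le0.053$ by \eqref{eq:op}. Then
\[
\dot a=(1-s)a+\ip{v}{Gu},\qquad\dot w=-sw+(I-vv^\top)Gu,
\]
and consequently
\[
\dot\xi\le-\xi+0.053\,(1+\xi)\sqrt{1+\xi^2}.
\]
The right side is negative at $\xi=1/4$. Since $u$ never vanishes, we have $a>0$ and $\xi\le1/4$ at all times.

Let $\theta$ be the angle between $u$ and $v$, so that $\tan\theta=\xi$. A direct computation gives
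\[
\frac{\|\Delta u\|^2}{s}=(s-\cos^2\theta)^2+\cos^2\theta\sin^2\theta,\qquad
\|\Delta\|^2=(s-\cos^2\theta)^2+2\cos^2\theta\sin^2\theta+\sin^4\theta.
\]
Hence $\|\Delta u\|^2\ge s\|\Delta\|^2/3$. By \eqref{eq:op},
\[
\|\dot u\|\ge\big(3^{-1/2}-\delta\big)\sqrt s\,\|\Delta\|\ge\tfrac12\sqrt s\,\|\Delta\|.
\]
For $t\ge0$ we have $f(u(t))\le f(u(0))<f(0)$, so $s$ is bounded away from zero. Since $\dot f=-\|\dot u\|^2$ and $f$ is comparable to $\|\Delta\|^2$, the matrix $\Delta$ tends to zero exponentially fast. Thus $u\to v$, and $K=\cL\Delta$ is integrable on $[0,\infty)$. By \eqref{eq:ext}, the flag converges, and the first vector of its limit is $v$. \qed

\subsection{Proof of Lemma~\ref{lem:fast}}

Constants in this proof depend only on $\cM$ and $v_1,\dots,v_j$. Write $\sigma=\sigma_j$, $S=S_j$, $\bar X=X-X_j$ and $Z=W-X$. Decompose $Z=Z_T+Z_N$ along $T_j\oplus N_j$, and let
\[
g=\cM_{TT}Z_T+\cM_{TN}Z_N
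\]
be the $T_j$-component of $\cM Z=-R$. Solving for $Z_T$ and using \eqref{eq:L}, we obtain
\begin{equation}\label{eq:alg}
\|Z\|\le C(\|g\|+\|Z_N\|),\qquad\|R_{22}+\cL_jZ_N\|\le C\|g\|,\qquad R_{12}=-g_{12}.
\end{equation}

Let $c_1\in(0,1/2)$ be a small constant, and consider an initial time interval on which $\|Z\|\le c_1\sigma$ and $\tr S\le b$. On this interval $W_{11}\succeq(\sigma/2)I$ and $W_{21}=Z_{21}$. Since $Z_N=W_{22}-\bar X$, it follows that
\begin{equation}\label{eq:ZN}
\|Z_N-(S-\bar X)\|=\|W_{21}W_{11}^{-1}W_{12}\|\le2\|Z\|^2/\sigma\le2c_1\|Z\|.
\end{equation}
For small $c_1$, \eqref{eq:alg} and \eqref{eq:ZN} give
\begin{equation}\label{eq:Z}
\|Z\|\le C(\|g\|+\|S-\bar X\|)\le C(\|g\|+b).
\end{equation}

We next show that $g$ decays. The matrix $R+g$ lies in $N_j$, so it annihilates $X_j$. Substituting $W=X_j+\bar X+Z$ into \eqref{eq:flow} gives
\[
\dot Z=-(gX_j+X_jg)+\Xi,\qquad\|\Xi\|\le2\|R\|(b+\|Z\|)\le C(\|g\|^2+b^2).
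\]
The bound on $\Xi$ does not involve the large eigenvalues of $X_j$. Since $gX_j+X_jg\in T_j$, we get
\[
\dot g=-\cM_{TT}(gX_j+X_jg)+O(\|g\|^2+b^2).
\]
Moreover $g_{22}=0$, so
\[
\ip{g}{gX_j+X_jg}=2\|X_j^{1/2}g\|^2\ge2\sigma\big(\|g_{11}\|^2+\|g_{12}\|^2\big)\ge\sigma\|g\|^2.
\]
The quantity $Q=\ip{g}{\cM_{TT}^{-1}g}$, which is comparable to $\|g\|^2$, therefore satisfies
\[
\dot Q\le-2\sigma\|g\|^2+C\|g\|(\|g\|^2+b^2)\le-\sigma\|g\|^2+Cb^2\|g\|.
\]
The last step uses $\|g\|\le C\|Z\|\le Cc_1\sigma$ with $c_1$ small. Integrating the resulting inequality for $\sqrt Q$, we find that for a sufficiently small constant $c$,
\begin{equation}\label{eq:g}
\|g(t)\|\le C\big(\|Z(0)\|e^{-c\sigma t}+b^2/\sigma\big)=C\varphi(t).
\end{equation}
By \eqref{eq:Z} and \eqref{eq:g}, $\|Z(t)\|\le C(\|Z(0)\|+b)\le2Cc\sigma$. Decrease $c$ so that $c<c_1$ and $2Cc<c_1$. Then the bound $\|Z\|\le c_1\sigma$ is never attained, and all of the above holds as long as $\tr S\le b$.

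The second inequality of the lemma now follows from \eqref{eq:Z} and \eqref{eq:g}. For the first, $\|W_{21}W_{11}^{-1}R_{12}\|\le2c_1\|g\|$. Together with \eqref{eq:alg}--\eqref{eq:g}, this gives
\[
\|K_j-\cL_j(\bar X-S)\|\le C\Big(\|g\|+\frac{\|Z\|^2}{\sigma}\Big)\le C\Big(\|g\|+\frac{\|g\|^2+b^2}{\sigma}\Big)\le C\varphi(t),
\]
where the last step again uses $\|g\|\le Cc_1\sigma$. \qed

\end{document}
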